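\documentclass{article}
\usepackage{amsmath,amssymb}

\def\esp{\mbox{\textexclamdown}}
\def\Df{\mathit{Def}}
\def\Spl{\emph{SplPre}}
\def\Gen{\emph{Gen}}
\def\lv{\mathrm{lv}}
\def\ru#1{\mathsf{#1}}
\def\ig{\triangleleft}
\def\str{\rightarrow}
\def\prop#1#2{\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\kraj{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Undecidability of Finite Syntax for Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Finitely many relations on a finite set generate, together with the Frobenius structure of equality, a monoidal category of relations. The categories of split preorders and split equivalences arise in this way, and both can be presented by finitely many equations. We prove that no algorithm decides whether a category of this kind has a finite presentation. The problem is $\Sigma^0_2$-hard even when the underlying set and all the generating relations but one are fixed. So neither the positive nor the negative instances can be enumerated, and the size of the equations needed has no computable bound. The same holds for presentations by inequations and for first-order axiomatizations.

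The proof assigns to a finite automaton a category that is finitely presented exactly when the digraphs recognized by the automaton all map into finitely many of them. Completeness is obtained through a normal form made of trees. We end by showing that maximality, the other property established for split preorders, is decidable for all these categories.
\end{abstract}

\section{Introduction}

A relation on a set $A$ is \emph{definable} from a set $\Gamma$ of relations on $A$ when it is obtained from members of $\Gamma$ and equality by conjunction and existential quantification. (Algebraists say \emph{primitive positively} definable.) An example with $A=\{0,1\}$ and $\Gamma=\{\leq\}$ is given by
\[
\exists z\,(x_1\leq z\;\wedge\;x_2\leq z\;\wedge\;z\leq y_1\;\wedge\;z\leq y_2).
\]
The conjunction of the four atoms $x_i\leq y_j$ defines the same relation. If we divide the free variables into inputs and outputs, the definable relations become the arrows of a symmetric monoidal category $\Df(\Gamma)$, and the equivalence of these two formulas becomes an equation between arrows.

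In this example a definable relation consists of the monotone maps into $\{0,1\}$ from a preorder on the inputs and outputs. So $\Df(\Gamma)$ is isomorphic to the category \Spl\ of split preorders (cf.\ \cite{DP03}). With the same $A$ and with $\Gamma$ empty we obtain the category \Gen\ of split equivalences. Do\v sen and Petri\'c \cite{DP13} presented both categories by finitely many equations. They also proved them \emph{maximal}: any further equation identifies all arrows of the same type.

Many completeness theorems have this form. They are known for linear relations \cite{BSZ17} and corelations \cite{CF17}, and, with inequations, for Boolean satisfiability \cite{GPZ23}. They belong to the programme of presenting concrete monoidal categories by generators and equations that is set out in \cite{La03}. Each of them rests on an argument made for the occasion, and one would like to know in general when such a theorem is to be had. Every $\Df(\Gamma)$ with $A$ and $\Gamma$ finite is finitely generated, and equality of its arrows is decidable. The question is whether finitely many equations suffice.

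We show that this question has no effective answer. There are a finite set $A$, a finite set $\Gamma_0$ of relations on $A$, and a computable sequence $R_0,R_1,\ldots$ of relations on $A$ such that
\begin{quote}
$\Df(\Gamma_0\cup\{R_e\})$ is finitely presented iff the $e$-th recursively enumerable set is finite.
\end{quote}
Hence finite presentability cannot be characterized by an enumerable list of sufficient conditions, nor by an enumerable list of obstructions. It does not help to allow inequations, as is done in \cite{BSS18}, or arbitrary first-order axioms.

The closest earlier result is McKenzie's solution of Tarski's finite basis problem \cite{M96}: it is undecidable whether the identities of a finite algebra follow from finitely many. That theorem concerns operations and their composition. It does not carry over to $\Df(\Gamma)$, where one may also impose equalities and introduce auxiliary variables, and where these means can remove an obstruction. For instance, the category of all relations on a finite set is finitely presented (cf.\ Section~4), though it contains the operations of every algebra on that set. Moore \cite{Mo19} proved that it is undecidable whether the relations preserved by a finite algebra are finitely \emph{generated}. For us the generators are given, and only the equations are in question. We know of no earlier result on this decision problem. From \cite{M96} we take the idea of letting the coordinates of a power check different parts of one computation.

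In our construction an element of $A$ consists of a \emph{letter} and a \emph{flag}. Every relation between letters is definable. Flags are subject to Horn clauses, but a clause may be imposed only on variables whose letters fit one of eight rules. The solutions for the letters of a formula can be taken as the edges of a digraph, and its variables as sets of vertices. One and the same implication between flags can then be expressed in two ways. We may add up all the vertices, or we may run an automaton that checks a homomorphism of the digraph into a member of a fixed sequence of digraphs. Small steps lead from one expression to the other only if there is such a homomorphism with a small image. Most of the work goes into showing that nothing else stands in the way of a finite presentation.

In Section~2 we replace equations by local moves on formulas, and in Section~3 we describe the construction. Sections~4--6 contain the completeness proof, Section~7 the proof of incompleteness, and Section~8 the main theorem. In Section~9 we prove that maximality is decidable. Beyond elementary category theory and recursion theory, the reader needs only a few classical results, which are stated where they are used.

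\section{The category $\Df(\Gamma)$}

A \emph{language} is a finite set $\Gamma$ of relations, of any finite arities, on a finite nonempty set $A$. An \emph{atom} is $R(z_1,\ldots,z_a)$, for $R\in\Gamma$, or $z=z'$. A \emph{formula} is a finite conjunction of atoms together with a list of distinct variables declared \emph{free}. Its other variables are \emph{bound}, and are read as existentially quantified. We disregard the order of atoms and the names of bound variables.

The objects of $\Df(\Gamma)$ are the natural numbers. Its arrows from $m$ to $n$ are the subsets of $A^m\times A^n$ defined by formulas. They are composed as relations, and the monoidal product is juxtaposition. So $\Df(\Gamma)$ is a \emph{prop}, i.e.\ a symmetric strict monoidal category whose objects are the natural numbers with addition. It is generated by the members of $\Gamma$, taken as arrows with target $0$, and by
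\[
\nabla\!:2\str 1,\qquad\Delta\!:1\str 2,\qquad !:0\str 1,\qquad\esp:1\str 0,
\]
where the first two are the relation $z=z'=z''$ and the last two are $A$. It is \emph{finitely presented} when all equations between arrow terms follow from finitely many, together with the axioms of props. As usual, this does not depend on the finite set of generators chosen.

Let $\Pi\wedge\Xi$ be a formula, and let $B$ be a set of variables such that the variables of $\Pi$ outside $B$ are bound and do not occur in $\Xi$. Let $\Pi'$ be a conjunction whose variables outside $B$ are new. Consider the relations defined by $\Pi$ and $\Pi'$ with $B$ as the set of free variables. If they are equal, then passing from $\Pi\wedge\Xi$ to $\Pi'\wedge\Xi$ is a \emph{move}, with \emph{boundary} $B$. If the first is included in the second, it is a \emph{one-way move}. We speak of $k$-\emph{moves} when each of $\Pi$ and $\Pi'$ has at most $k$ atoms and, together with $B$, at most $k$ variables. A sequence of $k$-moves remains such when free variables are identified, and when the formula is made part of a larger one that shares with it only free variables.

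\prop{Lemma}{$\Df(\Gamma)$ is finitely presented iff there is a $k$ such that any two formulas with the same free variables that define the same relation are connected by $k$-moves.}

\dkz An arrow term gives a formula, with variables for its wires, atoms for its generators from $\Gamma$, and equality atoms for the connections. An equality atom can be used to rename a variable in one atom at a time, so this takes only moves of bounded size. Hence terms equal by the axioms of props give formulas connected by such moves. An application of one of finitely many equations is a move of bounded size too. This proves the implication from left to right.

For the converse we use the following result (see \cite{BGKSZ22}, and \cite{RSW05} for graphs). The prop freely generated by $\Gamma$ and a commutative separable Frobenius algebra is the prop of cospans of finite $\Gamma$-labelled hypergraphs with discrete feet. Add the equation $\esp\circ{!}=\mathbf{1}_0$, which deletes isolated inner vertices. Then finitely many equations identify any two terms whose formulas coincide after equal variables have been merged. Up to renaming there are finitely many pairs $\Pi,\Pi'$ that make a $k$-move, and we add an equation for each. Every $k$-move is an application of one of these equations in a context.\kraj

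The first part of this proof shows also that if the inclusions between arrows of $\Df(\Gamma)$ follow from finitely many inequations, then for some $k$ every inclusion is obtained by one-way $k$-moves.

\section{The language $\Gamma_M$}

Let $P=\{0,1\}^2$. An \emph{automaton} $M$ is given by a finite set $S$ of states, a set $F\subseteq S$ of accepting states, a number $r\geq 1$, and functions
\[
\sigma\!:P^r\str S,\qquad\delta\!:S\times P\str S.
\]
It reads its first $r$ inputs at once with $\sigma$, and the others one by one with $\delta$. For $h\geq r$, the digraph $H_h$ has the vertices $\{0,1\}^h$, and it has an edge from $u$ to $v$ when $M$ accepts $(u_1,v_1),\ldots,(u_h,v_h)$. We consider only automata for which no $H_h$ has a loop. We call $M$ \emph{stable} when there is an $h_0$ such that every $H_h$ has a homomorphism into some $H_{h'}$ with $h'\leq h_0$.

Let $D$ be the disjoint union of $P$, $S$ and $\{\star\}$, and let $A=D\times\{0,1\}$. The two components of an element of $A$ are its \emph{letter} and its \emph{flag}. The \emph{rules} are the following partial operations on $D$, where $d\in D$, $s\in S$ and $a,b,a_i\in P$:
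\[
\begin{array}{ll}
\ru{id}(d)=d, & \ru{start}(a_1,\ldots,a_r)=\sigma(a_1,\ldots,a_r),\\[.5ex]
\ru{zero}=(0,0), & \ru{read}(s,a)=\delta(s,a),\\[.5ex]
a\oplus b=a+b\ \mbox{ if this is in }P,\quad & s\ig d=s,\\[.5ex]
\ru{top}((1,1))=\star, & \ru{exit}(s)=\star\ \mbox{ if }s\in F.
\end{array}
\]
The sum $a+b$ is taken in $\mathbb{Z}^2$. For a rule $\rho$ of arity $n$, the \emph{clause}
\[
\rho(z_1,\ldots,z_n)\str z
\]
is the relation on $A$ that says two things. First, $\rho$ is defined on the letters of $z_1,\ldots,z_n$, and its value is the letter of $z$. Second, if the flags of $z_1,\ldots,z_n$ are all $1$, then so is the flag of $z$. We write $z\str z'$ for $\ru{id}(z)\str z'$. A \emph{letter relation} is a relation on $A$ that depends only on letters. The language $\Gamma_M$ consists of the eight clauses and all ternary letter relations. Every operation on a finite set is composed of binary ones, so all letter relations are definable.

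Sections~4--7 are devoted to the proof of the following.

\prop{Proposition}{$\Df(\Gamma_M)$ is finitely presented iff $M$ is stable.}

The atom $z=z'$ is equivalent to $(z\str z')\wedge(z'\str z)$, and we always treat it as this pair of clauses. A formula then imposes conditions on letters and conditions on flags that are independent of each other. The latter are definite Horn clauses, and are always satisfiable. So a nonempty definable relation is the product of a letter relation and a \emph{flag relation}.

Let $N$ be a finite nonempty set. A \emph{word} is a function from $N$ to $D$. It is \emph{pure} when all its values are in $P$, and it is a \emph{state word} when all are in $S$. The constant word with value $\star$ is written $\star$. Rules are applied to words coordinatewise, and they must be defined at \emph{every} coordinate. We identify a pure word with the subset of $N\times\{0,1\}$ of which it is the characteristic function. Then $\oplus$ is disjoint union.

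A \emph{node} is a variable with a word attached to it. A \emph{derivation} is a term built from nodes by means of rules, all of which are defined on the words concerned. So a derivation $t$ has a word. The nodes that occur in $t$ are its \emph{leaves}, and $\lv(t)$ is the set of these. Disregarding $\ru{id}$, a derivation that is not a leaf is of one of three kinds:
\begin{itemize}
\item its word is pure, and it is built with $\oplus$ from $\ru{zero}$ and leaves with pure words;
\item its word is a state word, and it ends with $\ru{start}$, $\ru{read}$ or $\ig$;
\item its word is $\star$, and it ends with $\ru{top}$ or $\ru{exit}$.
\end{itemize}

A partition of $N\times\{0,1\}$ into nonempty blocks determines a digraph $G$. Its vertices are the blocks, and each $p\in N$ gives an edge from the block of $(p,0)$ to the block of $(p,1)$.

\prop{Reading Lemma}{{\rm (a)} Let $\varphi$ be a homomorphism from $G$ to $H_h$, and let $c_j$ be the union of the blocks $v$ with $\varphi(v)_j=1$. Then
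\[
\ru{exit}(\ru{read}(\ldots\ru{read}(\ru{start}(c_1,\ldots,c_r),c_{r+1})\ldots,c_h))
\]
is defined.

{\rm (b)} Suppose a derivation ends with $\ru{exit}$, and the word of each of its leaves is $\star$ or a union of blocks. Then $G$ has a homomorphism into some $H_h$ that agrees on any two blocks included in the words of the same leaves.}

\dkz In (a), at the coordinate $p$ the automaton reads the images under $\varphi$ of the two ends of the edge $p$, and it accepts them.

For (b), go down from $\ru{exit}$ through the first arguments of $\ru{id}$, $\ru{read}$ and $\ig$. No leaf has a state word, so we arrive at $\ru{start}$. The pure words $c_1,\ldots,c_h$ read along this path are unions of words of leaves. Put $\varphi(v)_j=1$ iff $v\subseteq c_j$. Since $\ru{exit}$ is defined at every $p$, the map $\varphi$ is a homomorphism.\kraj

\section{Derivation of the equations for letters}

In this and the next two sections $M$ is fixed, and \emph{bounded} means bounded by a number that depends only on $M$. We write $\Phi\sim\Psi$ when $\Phi$ and $\Psi$ are connected by moves of bounded size.

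Adding definable relations to a language does not change the category. So we may assume that the language contains all letter relations up to a bounded arity, including arity $0$. This arity has to cover $|D|+1$, $r+1$, and twice the size of the program moves used in Sections~5 and~6. None of these numbers will depend on it.

Consider the algebra on $D$ with all constants and all binary operations. It has a majority term, so it generates a congruence-distributive variety. By Baker's theorem \cite{B77}, the identities of a finite algebra of finite type with this property follow from finitely many. We choose two letters to serve as truth values. A \emph{definition} is a letter atom saying that the letter of a new bound variable is a given constant, or the result of a given binary operation on the letters of two variables. Adding a definition is a move. By adding definitions we can give a name to any term of our algebra.

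\prop{Lemma 1}{If $\alpha$ is a letter atom, in the variables of $\Phi$, that is a consequence of the letter atoms of $\Phi$, then $\Phi\sim\Phi\wedge\alpha$.}

\dkz For every letter relation of the language fix a term for its characteristic function. Let $c$ be the term for the conjunction of the letter atoms of $\Phi$, and $\chi$ the term for $\alpha$. The identity $(c\Rightarrow\chi)=\mathit{true}$ holds, and so it has a proof in equational logic from the finite basis. Add definitions that name all the terms in this proof and their subterms.

Each line of the proof is now a letter atom between two names, and it follows from boundedly many definitions and earlier lines. So these atoms can be added one by one. In the same way we add $c=\mathit{true}$, one conjunct at a time, then $\chi=\mathit{true}$, and finally $\alpha$.

This shows $\Phi\sim\Phi\wedge J\wedge\alpha$, where $J$ consists of all the auxiliary atoms. The steps that added $J$ can also be made starting from $\Phi\wedge\alpha$. Hence $\Phi\wedge\alpha\sim\Phi\wedge J\wedge\alpha$.\kraj

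\prop{Lemma 2}{If $\Phi$ and $\Psi$ consist of letter atoms and define the same relation, then $\Phi\sim\Psi$.}

\dkz For a term $c$, let $\langle c\rangle$ be the definitions that name $c$ together with the atom $c=\mathit{true}$. By Lemma~1 we can add $\langle c\rangle$ to $\Phi$, for $c$ the conjunction of its atoms, and then delete those atoms.

Let $z$ be a bound variable of the term $c$. For $d\in D$, name the term $c_d$ obtained by substituting $d$ for $z$. By Lemma~1, replace $c=\mathit{true}$ by the single atom, of arity $|D|+1$, which says that $c_d=\mathit{true}$ for $d$ the letter of $z$. Delete the definitions that named $c$. Now $z$ occurs only in the new atom, and one move replaces that atom by one saying that some $c_d$ is $\mathit{true}$. By Lemma~1 we pass to $\langle c'\rangle$, where $c'$ is the disjunction of the $c_d$.

So $\Phi\sim\langle c\rangle$ and $\Psi\sim\langle c'\rangle$ for terms $c$ and $c'$ in the free variables alone. These terms are true for the same arguments, and by Lemma~1 we have $\langle c\rangle\sim\langle c\rangle\wedge\langle c'\rangle\sim\langle c'\rangle$.\kraj

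\section{Programs and trees}

A \emph{program} over $N$ is a finite set of nodes, some of them declared free, with a conjunction of clauses on these nodes. We require that in every clause $\rho(z_1,\ldots,z_n)\str z$ the rule $\rho$ take the words of $z_1,\ldots,z_n$ to the word of $z$. A program defines a flag relation on its free nodes. A \emph{program move} is like a move, but it leads from a program to a program, and the two parts exchanged need only define the same flag relation on the boundary. We write $\simeq$ for connectedness by program moves of bounded size. The bound must not depend on $N$.

\prop{Lemma 1}{Suppose that any two programs over the same $N$, with the same free nodes and the same flag relation, are related by $\simeq$. Then $\Df(\Gamma_M)$ is finitely presented.}

\dkz Let $\Phi$ and $\Psi$ define the same relation. Replace equalities by clauses, and add to every clause the letter atom that expresses its condition on letters.

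If the relation is empty, the letter atoms are unsatisfiable. By Lemma~1 of Section~4 we can then add the false nullary atom, and in its presence every other atom can be deleted by a move. So $\Phi\sim\Psi$.

Otherwise, for each variable $z$ introduce a bound variable $v_z$ with a \emph{link}, i.e.\ an atom saying that $z$ and $v_z$ have the same letter. By Lemma~1 of Section~4, transfer all the other letter atoms to the variables $v_z$. They form conjunctions $\Phi_0$ and $\Psi_0$, which share the $v_z$ for $z$ free and define the same relation on these. By Lemma~2 of Section~4 each of them may be replaced by $\Phi_0\wedge\Psi_0$. Let $N$ be the set of assignments of letters to all the $v_z$ that satisfy this conjunction. Add definitions naming a variable $v_x$ for every word $x\!:N\str D$. Each $z$ has a word, namely $p\mapsto p(v_z)$, and we replace its link by a link to the corresponding $v_x$.

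Now both formulas consist of one and the same conjunction of letter atoms, of links, and of a program over $N$. The two programs have the same flag relation. It remains to imitate a program move. Let $x_1,\ldots,x_n$ be the words of the nodes involved in it. By Lemma~1 of Section~4, add the atom saying that the letters of $v_{x_1},\ldots,v_{x_n}$ are $x_1(p),\ldots,x_n(p)$ for some $p\in N$. Take this atom, the links of the nodes involved, and the part of the program to be replaced. They define the same relation before and after the replacement, so the replacement is a move of bounded size. Then delete the added atom.\kraj

Let $t$ be a derivation and $y$ a node with the same word. The \emph{tree} $[t\str y]$ is the program that has a new bound node and a clause for every application of a rule in $t$, and a last clause $\ru{id}$ leading to $y$. Its flag relation says that $y$ has flag $1$ if all the leaves of $t$ do. Inserting a new node with a clause $\ru{id}$ before an argument of a clause, or after its conclusion, is a program move. We make such moves, and their inverses, without mention.

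\prop{Lemma 2}{Let $z$ be a bound node of the program
\[
\bigwedge_{i=1}^m[s_i\str z]\;\wedge\;\bigwedge_{j=1}^n[t_j\str y_j],
\]
where $m,n\geq 0$, no $y_j$ is $z$, and $z$ is not a leaf of any $s_i$. This program is related by $\simeq$ to the conjunction of all the trees $[t\str y_j]$ such that $t$ is obtained from $t_j$ by replacing each occurrence of $z$ by some $s_i$.}

\dkz (1) Suppose the $s_i$ are nodes and every $t_j$ is $z$. This case corresponds to the equations $(\eta\;k\!\cdot\!l)$ of \cite{DP13}. If $m,n\leq 2$, one move suffices. If $m\leq 2<n$, one move puts a new node $w$ between $z$ and $y_1,y_2$. We eliminate $z$ by induction on $n$, and then $w$ by one move. If $m>2$, we put $w$ between $s_1,s_2$ and $z$. We eliminate $z$ by induction on $m$, and then $w$ by the preceding case. We call this way of decreasing $m$ or $n$ \emph{grouping}.

(2) Suppose $m=1$ and every $t_j$ is $z$. We use induction on $s_1$. If it is a node, we apply (1). Let it be $\rho(u_1,\ldots,u_a)$, so that we have trees $[u_i\str w_i]$ and the clause $\rho(w_1,\ldots,w_a)\str z$. By grouping we may assume $n\leq 2$. One move replaces this clause and the clauses $z\str y_j$ by the clauses $\rho(w^j_1,\ldots,w^j_a)\str y_j$ and $w_i\str w^j_i$, with new nodes $w^j_i$. The induction hypothesis applies to every $w_i$.

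(3) Suppose $n=1$ and $z$ occurs exactly once in $t_1$. By grouping we may assume $m\leq 2$. We use induction on the depth of the occurrence. If $t_1$ is $z$, we apply (1). Otherwise $z$ is an argument of a clause with conclusion $z'$. One move eliminates $z$ and replaces this clause by $m$ copies, the $i$-th of which takes that argument from $s_i$. The derivations of the other arguments are now used $m$ times, and (2) gives each use its own copy. The induction hypothesis applies to $z'$.

(4) In general, divide the occurrences of $z$ into classes. By (1), used in both directions, and (2), we may replace $z$ by one node for each class, with its own copy of every tree $[s_i\str z]$. If $z$ occurs at most once in each $t_j$, we take singleton classes and apply (3). If not, let the $\nu$-th class consist of the $\nu$-th occurrences in all the $t_j$. The new nodes can then be eliminated in turn by the case just treated.\kraj

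For derivations $t$ and $t'$ with the same word, and $y$ a new free node with that word, we write
\[
\begin{array}{lll}
t\leq t' & \mbox{when} & [t\str y]\simeq[t\str y]\wedge[t'\str y],\\[.5ex]
t\approx t' & \mbox{when} & [t\str y]\simeq[t'\str y].
\end{array}
\]
The leaves are free in these programs. Afterwards $y$ may be identified with any node that has the same word. Both relations are transitive, either side of $\leq$ may be replaced according to $\approx$, and $\approx$ may be applied to subderivations.

\prop{Lemma 3}{Let $t$ and $t'$ be derivations of bounded size with the same word, and let $\theta$ substitute for their leaves arbitrary derivations with the same words. If $\lv(t)\subseteq\lv(t')$, then $t\theta\leq t'\theta$. If $\lv(t)=\lv(t')$, then $t\theta\approx t'\theta$.}

\dkz We may take the leaves of $t'$ to be new bound nodes. By Lemma~2, the tree $[t\theta\str y]$ is related by $\simeq$ to the conjunction of $[t\str y]$ and the trees $[z\theta\str z]$, for $z\in\lv(t')$. One move adds $[t'\str y]$, or, in the second case, puts it in the place of $[t\str y]$. Then we apply Lemma~2 again.\kraj

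In particular $t\leq t$ for every $t$, and so $t\approx t'$ implies $t\leq t'$.

\section{Tree normal form}

In this section $M$ is stable. We first remove the restriction on size in Lemma~3 of the preceding section. This is the only place where stability is used.

\prop{Key Lemma}{If $t$ and $t'$ have the same word and $\lv(t)\subseteq\lv(t')$, then $t\leq t'$.}

\dkz Every relation displayed below without further reason is an instance of Lemma~3 of Section~5. Since $\ru{id}(t)\approx t$, we may assume that $\ru{id}$ does not occur. We associate $\ig$ to the left. For $u$ with a state word we have
\[
\begin{array}{c}
u\ig u\approx u,\qquad u\ig s\ig s\approx u\ig s,\qquad u\ig s\ig s'\approx u\ig s'\ig s,\\[.7ex]
u\ig\rho(s_1,\ldots,s_a)\approx u\ig s_1\ig\ldots\ig s_a.
\end{array}
\]
So, up to $\approx$, the derivation $u\ig s_1\ig\ldots\ig s_a$ depends only on $u$ and the set of all leaves of $s_1,\ldots,s_a$. Comparing $u\ig u\ig t$ with $u\ig u$, we obtain
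\[
(*)\qquad\qquad u\ig t\approx u\quad\mbox{if}\quad\lv(t)\subseteq\lv(u).
\]
We now distinguish cases.

(1) \emph{The word of $t'$ is a state word.} Then $t\leq t'\ig t$, and we apply $(*)$.

(2) \emph{The derivation $t'$ is $\ru{exit}(u)$.} Then $t\leq\ru{exit}(u\ig t)$, and we apply $(*)$.

(3) \emph{The word of $t'$ is pure.} Up to $\approx$, the operation $\oplus$ is associative and commutative with unit $\ru{zero}$. A leaf $z$ that occurs twice in a sum has the empty word, and then $z\oplus z\approx z$. So a derivation with a pure word is, up to $\approx$, the sum of its distinct leaves. Hence $t'\approx t\oplus s$, where $s$ is the sum of the leaves of $t'$ that are not leaves of $t$. The word of $s$ is empty, and $t\leq t\oplus s$.

(4) \emph{The derivation $t'$ is $\ru{top}(c)$.} All the leaves have pure words, so $t$ is not a leaf. If $t$ is $\ru{top}(c_0)$, then as in (3) we have $t\leq\ru{top}(c_0\oplus s)\approx t'$.

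Suppose $t$ ends with $\ru{exit}$. The nonempty words of the leaves of $c$ partition $N\times\{0,1\}$, and they determine a digraph $G$. By part (b) of the Reading Lemma and by stability, there is a homomorphism $\varphi$ from $G$ into some $H_h$ with $h\leq h_0$. For $w\in\{0,1\}^h$, let $c_w$ be the sum of those leaves of $c$ whose words $\varphi$ takes to $w$. An empty sum is $\ru{zero}$, and leaves with the empty word are put into any one of the $c_w$. Let $z_w$ be a new node with the word of $c_w$, and let $\theta$ substitute $c_w$ for $z_w$.

By part (a) of the Reading Lemma there is a derivation $\ru{exit}(u)$ whose $j$-th input is the sum of the $z_w$ with $w_j=1$. By attaching further leaves to $u$ with $\ig$, we arrange that all the $z_w$ occur in it. Its size is bounded, since $h\leq h_0$. The leaves of $u\theta$ are those of $c$. So by (2), by Lemma~3 of Section~5, and by (3), we have
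\[
t\;\leq\;\ru{exit}(u)\theta\;\approx\;\ru{top}\Bigl(\bigoplus_w z_w\Bigr)\theta\;\approx\;\ru{top}(c).
\]

(5) \emph{In the remaining case $t'$ is a leaf whose word is neither pure nor a state word.} We show that $t$ is the same leaf. Otherwise the word is $\star$, and $t$ ends with $\ru{top}$ or $\ru{exit}$. The first is impossible, because without pure leaves the only pure word that can be derived is empty. In the second case, part (b) of the Reading Lemma, for the partition with one block, gives a loop in some $H_h$. This is impossible too.\kraj

A program is in \emph{tree normal form} when it is a conjunction of trees $[t\str y]$ in which $y$ and the leaves of $t$ are free.

\prop{Lemma}{Every program is related by $\simeq$ to one in tree normal form.}

\dkz A single clause may be taken as a tree. We eliminate the original bound nodes one at a time. Let $z$ be one of them. If $z$ is a leaf of $s$ in a tree $[s\str z]$, then the Key Lemma gives $z\leq s$. Since the clause $z\str z$ can be added and deleted by a move, this tree can be deleted. When all such trees are gone, we eliminate $z$ by Lemma~2 of Section~5.\kraj

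\prop{Proposition}{If $M$ is stable, then $\Df(\Gamma_M)$ is finitely presented.}

\dkz By Lemma~1 of Section~5 and the Lemma above, it is enough to show $T\simeq T'$ for programs in tree normal form with the same flag relation. Say that $T$ \emph{yields} a tree $\tau$ when $T\simeq T\wedge\tau$. If $T$ yields $\tau$, and $T\wedge\tau$ yields $\tau'$, then $T$ yields $\tau'$.

The program $[s\str z]\wedge[t\str y]$ yields the tree obtained from $[t\str y]$ by replacing one occurrence of the leaf $z$ by $s$. To see this, insert bound nodes $v$ and $w$ so as to obtain
\[
[s\str v]\wedge(v\str z)\wedge(z\str w)\wedge[t^w\str y],
\]
where $t^w$ has $w$ in the place of that occurrence. Add $v\str w$ by a move. Then eliminate first $w$ and next $v$ by Lemma~2 of Section~5.

Now let $[t'\str y]$ be a tree of $T'$. The flag relation of $T$ forces the flag of $y$ to be $1$ when the flags of $\lv(t')$ are. Since the clauses are Horn, $y$ is obtained from $\lv(t')$ by applying trees of $T$ repeatedly. By induction and the preceding paragraph, $T$ yields a tree $[t\str y]$ with $\lv(t)\subseteq\lv(t')$. By the Key Lemma, $T$ yields $[t'\str y]$. Hence $T\simeq T\wedge T'$, and by symmetry $T'\simeq T\wedge T'$.\kraj

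\section{Unstable automata}

We now prove the other half of the Proposition of Section~3, in a form that covers inequations too. An \emph{image} of a formula is a conjunction obtained from it by substituting variables for its bound variables.

\prop{Proposition}{If $M$ is not stable, then for every $k$ there are formulas $\Phi$ and $\Psi$ that define the same relation, such that no sequence of one-way $k$-moves leads from $\Phi$ to a formula containing an image of $\Psi$.}

\dkz Up to isomorphism there are finitely many digraphs with at most $2^k$ vertices. Choose $h_0\geq r$ so that each of them that maps into some $H_h$ does so with $h\leq h_0$. Since $M$ is not stable, some $H_h$ maps into no $H_{h'}$ with $h'\leq h_0$. Delete its isolated vertices, and call the result $G$. Then
\[
(**)\qquad\mbox{no homomorphism from $G$ into any $H_{h'}$ has at most $2^k$ values.}
\]
Let $N$ be the set of edges of $G$, which is not empty. For a vertex $v$, let the pure word $a_v$ consist of the pairs $(p,0)$ with $p$ leaving $v$ and the pairs $(p,1)$ with $p$ entering $v$. These words partition $N\times\{0,1\}$, and the digraph of this partition is $G$.

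Take free variables $z_v$, with words $a_v$, and $y$, with word $\star$. Let $\Lambda$ be a conjunction of letter atoms which says that, for some $p\in N$, the letters of these variables are the values of their words at $p$. By part (a) of the Reading Lemma there is a derivation $\ru{exit}(u)$ from the $z_v$. By using $\ig$ we arrange that all the $z_v$ are its leaves. Reading trees as formulas, put
\[
\Phi=\Lambda\wedge[\ru{exit}(u)\str y],\qquad\Psi=\Lambda\wedge\Bigl[\ru{top}\Bigl(\bigoplus_v z_v\Bigr)\str y\Bigr].
\]
Both formulas say that $\Lambda$ holds, and that $y$ has flag $1$ if all the $z_v$ do.

Call the clauses for $\ru{id}$, $\ru{zero}$, $\oplus$ and $\ru{top}$ \emph{plain}. A variable of a formula is \emph{reached} when it belongs to the least set that contains the $z_v$ and is closed under the plain clauses of the formula. In $\Phi$ the variable $y$ is not reached. In a formula containing an image of $\Psi$ it is reached. We show that one-way $k$-moves starting from $\Phi$ never make it reached.

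Let such a move lead from $\Theta=\Pi\wedge\Xi$ to $\Pi'\wedge\Xi$. The relation defined by $\Theta$ includes the one defined by $\Phi$. So for each $p\in N$ we can choose a solution for the letters of $\Theta$ that extends the $p$-th solution of $\Lambda$, and we can extend its values on the boundary to a solution for the letters of $\Pi'$. This gives a word to every variable, and it makes $\Pi$ and $\Pi'$, without their letter atoms, into programs over $N$. The word of a variable reached in $\Theta$ is $\star$ or a union of blocks $a_v$.

Let $X$ be the set of boundary variables reached in $\Theta$. It is enough to show that every boundary variable $b$ obtained from $X$ by plain clauses of $\Pi'$ is again in $X$. The word of $b$ is pure or $\star$. The flag relation of $\Pi'$ forces the flag of $b$ to be $1$ when the flags of $X$ are. The flag relation of $\Pi$ is included in that of $\Pi'$, so it forces the same. Hence the clauses of $\Pi$ give a derivation of $b$ with leaves in $X$.

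If this derivation contained $\ru{exit}$, part (b) of the Reading Lemma would give a homomorphism of $G$ with at most $2^{|X|}\leq 2^k$ values, contrary to $(**)$. So it does not contain $\ru{exit}$. Since its word is pure or $\star$, it then uses only plain clauses, and $b$ is reached in $\Theta$.\kraj

With the Lemma of Section~2, this completes the proof of the Proposition of Section~3.

\section{The undecidability of finite presentation}

Let $W_0,W_1,\ldots$ be a standard list of the recursively enumerable sets, each enumerated without repetitions and with at most one element in a step. The set of all $e$ such that $W_e$ is finite is $\Sigma^0_2$-complete (see \cite{S87}, Chapter~IV). In the next lemma we use the familiar fact that a finite automaton can check one step of a Turing machine (cf.\ \cite{BG00}).

\prop{Lemma}{There is a computable sequence of automata $M_e$, all with the same $S$, $F$ and $\delta$, such that $M_e$ is stable iff $W_e$ is finite.}

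\dkz Fix a deterministic one-tape Turing machine $Z$ that takes $e$ in unary and $p$ in binary, on two tracks. It accepts iff $p$ is prime and the enumeration of $W_e$ produces an element at step $j$, where $j$ is the number of binary digits of $p$. Once it has halted, its steps change nothing. With trial division up to $\sqrt{p}$, for fixed $e$ it needs fewer than $p$ steps for all large $p$. Let $Q_e$ consist of $2$ and of all $p$ such that $Z$ accepts $(e,p)$ in fewer than $p$ steps. This is a set of primes. For every $j\geq 2$ there is a prime with $j$ binary digits, so $Q_e$ is finite iff $W_e$ is.

A \emph{configuration} is a finite string of cells with four tracks, padded with blanks. The tracks hold $e$ in unary, a number $p\geq 2$ in binary, a number $c<p$ in binary with as many digits as $p$, and an instantaneous description of $Z$ confined to these cells. The \emph{successor} of a configuration has the same length and the same first two tracks, and it is determined as follows.
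\begin{itemize}
\item If $c<p-1$, then $c$ is increased by one and $Z$ makes a step, provided that its head stays within the string.
\item If $c=p-1$, and either $Z$ has accepted or $p=2$, then $c$ is reset to $0$, and the fourth track is reset to the initial description of $Z$ for the input on the first two tracks.
\end{itemize}
In all other cases there is no successor.

A finite automaton that reads two strings in parallel can recognize whether the first is a configuration and the second its successor. It has only to compare tracks, add one, and check a step of $Z$ or a copying of cells. Code every cell by $b$ bits, for a fixed $b$. This gives $S$, $F$ and $\delta$, together with an initial state. We assume there is also a dead state. For $M_e$ put $r=b(e+1)$. Let $\sigma$ give the state reached from the initial state if the first track begins with exactly $e$ units, and the dead state otherwise.

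In the digraphs $H_h$ of $M_e$ every vertex has at most one outgoing edge. A cycle must pass through a reset, and so it follows the computation of $Z$ on $(e,p)$. Its length is $p$, and $p\in Q_e$. In particular there are no loops. Conversely, for each $p\in Q_e$ there is a cycle of length $p$ in $H_{bn}$ for all large $n$.

Suppose $Q_e$ is finite. One digraph $H_{bn}$ then contains cycles of all the lengths in $Q_e$. A connected component of any $H_h$ either retracts onto its unique cycle, or it has no cycle and maps into the cycle of length $2$. So every $H_h$ maps into $H_{bn}$.

Suppose $Q_e$ is infinite. A homomorphism takes a cycle of prime length $p$ onto a cycle of $H_{h'}$ whose length divides $p$, and hence equals $p$. This requires $2^{h'}\geq p$. So $M_e$ is not stable.\kraj

The set $A$ is the same for all the languages $\Gamma_{M_e}$. These languages differ only in the clause for $\ru{start}$, which we call $R_e$.

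\prop{Theorem}{There are a finite set $A$, a language $\Gamma_0$ on $A$, and a computable sequence of relations $R_e$ on $A$ such that, for $\Gamma=\Gamma_0\cup\{R_e\}$, the following are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $W_e$ is finite;
\item[{\rm (2)}] $\Df(\Gamma)$ is presented by finitely many equations;
\item[{\rm (3)}] $\Df(\Gamma)$, ordered by inclusion, is presented by finitely many inequations;
\item[{\rm (4)}] the set of all sentences $\forall\bar{x}(\Phi\Rightarrow\Psi)$ true in $(A,\Gamma)$, where $\Phi$ and $\Psi$ are formulas with free variables $\bar{x}$, is finitely axiomatizable in first-order logic.
\end{enumerate}
Hence each of the properties {\rm (2)--(4)} of a language on $A$ is undecidable, and indeed $\Sigma^0_2$-hard.}

\dkz The Lemma and the Proposition of Section~3 show that (1) and (2) are equivalent.

Assume (2). For (3), add the inequation $\mathbf{1}_1\leq{!}\circ\esp$ and the inequation between the two arrows from $0$ to $0$. From these we derive that every arrow $f$ is below the full relation of its type. If $f\subseteq g$, then $f=f\cap g$ is derivable, and so is $f\cap g\leq g$. For (4), take the finitely many sentences that express the $k$-moves of the Lemma of Section~2. If $\Phi$ implies $\Psi$, then $\Phi$ is connected by $k$-moves with $\Phi\wedge\Psi$, and so the implication follows from these sentences.

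Assume (3) or (4). In the first case there is a $k$ such that every inclusion is obtained by one-way $k$-moves, as we noted in Section~2. In the second case, by compactness, finitely many of the sentences in (4) imply all of them. We then use the completeness of the chase \cite{BV84}. It says that if $\forall\bar{x}(\Phi\Rightarrow\Psi)$ follows from sentences of this form, then repeatedly adding to $\Phi$ their conclusions, and consequences of the laws of equality, leads to a formula containing an image of $\Psi$. These additions are moves of bounded size. In both cases $M_e$ is stable by the Proposition of Section~7, and (1) follows.\kraj

\prop{Corollary}{Neither the languages on $A$ for which $\Df(\Gamma)$ is finitely presented, nor those for which it is not, can be recursively enumerated. No computable function of $\Gamma$ bounds the least $k$ of the Lemma of Section~2 whenever such a $k$ exists.}

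\dkz A $\Sigma^0_2$-hard set is not $\Pi^0_2$. So it is not recursively enumerable, and neither is its complement. With a computable bound $k$, finite presentability would say that for every two equivalent formulas there is a sequence of $k$-moves between them, and this is $\Pi^0_2$.\kraj

Without the bound, the same statement shows that finite presentability is $\Sigma^0_3$. We have not determined its exact place in the arithmetical hierarchy, nor the least size of $A$ for which it is undecidable.

\section{The maximality of $\Df(\Gamma)$}

We conclude with the other property proved for \Spl\ and \Gen\ in \cite{DP13}. Let $\Gamma$ be any language. The category $\Df(\Gamma)$ is \emph{maximal} when adding any equation that does not hold in it makes all arrows of the same type equal. Unlike finite presentability, this can always be decided. The proof uses retracts of powers, as in \cite{DR81}, and idempotent iterates, as in tame congruence theory \cite{HM88}.

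Let $\mathbb{A}$ be the structure $(A,\Gamma)$. Every equation of $\Df(\Gamma)$ holds also when formulas are interpreted in a retract $\mathbb{V}$ of a power of $\mathbb{A}$. We call $\mathbb{V}$ \emph{trivial} when any two formulas with the same free variables define the same relation in it. This means that $\mathbb{V}$ has one element, and that every relation of the language holds there.

\prop{Lemma}{Let $\mathbb{V}$ be a retract of a finite power of $\mathbb{A}$, and let $I$ be the set of homomorphisms from $\mathbb{A}$ to $\mathbb{V}$. No further equation holds in $\mathbb{V}$ iff the canonical map from $\mathbb{A}$ to $\mathbb{V}^I$ has a left inverse that is a homomorphism.}

\dkz If it has one, then $\mathbb{A}$ is a retract of $\mathbb{V}^I$, and the equations of $\mathbb{V}$ hold in $\mathbb{A}$. For the converse, take two formulas whose free variables are indexed by $A$. The first says that they make a homomorphism defined on $\mathbb{A}$. The second says that they make the composite of the canonical map with a homomorphism defined on $\mathbb{V}^I$. In $\mathbb{V}$ both define $I$. If they define the same relation in $\mathbb{A}$, then the identity map of $A$ satisfies the second.\kraj

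\prop{Theorem}{$\Df(\Gamma)$ is maximal iff the condition of the Lemma holds for every nontrivial retract of $\mathbb{A}^m$ with $1\leq m\leq|A|^2$. Hence maximality is decidable.}

\dkz If a further equation holds in a nontrivial retract, then adding it does not make all arrows of the same type equal. So the condition is necessary.

For sufficiency, let $\equiv$ be a congruence of the prop $\Df(\Gamma)$ that does not identify all arrows of the same type. It is enough to find a nontrivial retract of one of these powers in which all the equations of $\equiv$ hold.

The congruence respects intersections, and also images and inverse images under \emph{coordinate maps}, which delete, repeat and permute coordinates. So the class of a relation $R$ has a least member $R^-$, and $R\subseteq R'$ implies $R^-\subseteq(R')^-$. For a coordinate map $\pi$ we have
\[
\pi(R^-)=(\pi R)^-.
\]
Indeed, $\pi R\equiv\pi(R^-)$ gives one inclusion, and $R\equiv R\cap\pi^{-1}((\pi R)^-)$ gives the other.

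Let $C_m$ be the set of homomorphisms from $\mathbb{A}^m$ to $\mathbb{A}$. It is a definable relation, with coordinates indexed by $A^m$. For $r_1,\ldots,r_m\in R$, the map $f\mapsto f(r_1,\ldots,r_m)$ is a coordinate map from $C_m$ into $R$. It therefore takes $C_m^-$ into $R^-$. If $r_1,\ldots,r_m$ is a list of all of $R$, it takes $C_m$ onto $R$, and $C_m^-$ onto $R^-$.

Put $T=(A^2)^-$. If $T$ were empty, all relations would be congruent to the empty one. So we may list $T$ as $r_1,\ldots,r_m$, where $r_i=(\alpha_i,\beta_i)$ and $1\leq m\leq|A|^2$. Since $T^-=T$, there are $f_i\in C_m^-$ with $f_i(r_1,\ldots,r_m)=r_i$. The endomorphism $g=(f_1,\ldots,f_m)$ of $\mathbb{A}^m$ fixes $\alpha$ and $\beta$. Let $\mathbb{V}$ be the image of an idempotent positive power of $g$.

Suppose a formula defines $R$ in $\mathbb{A}$, and a tuple satisfies it in $\mathbb{V}$. Then the $m$ components of this tuple are in $R$. The tuple is fixed by a positive power of $g$, so they are even in $R^-$. Hence congruent relations have the same interpretation in $\mathbb{V}$.

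If $\alpha\neq\beta$, then $\mathbb{V}$ is nontrivial. If $\alpha=\beta$, then $A^2$ is congruent to equality. Every $R(\bar{x})$, being $\exists\bar{z}(R(\bar{z})\wedge\bar{z}=\bar{x})$, is then congruent to the full relation unless it is empty. By our assumption on $\equiv$, an empty relation must be definable. Its formula has no solution in $\mathbb{V}$ either, because $\mathbb{V}$ maps into $\mathbb{A}$. So $\mathbb{V}$ is nontrivial in this case too.\kraj

For $(\{0,1\},\leq)$, a nontrivial retract of a power is a finite lattice with at least two elements, and it retracts onto the two-element chain. For the set $\{0,1\}$ with no relations, a nontrivial retract is a set with at least two elements. So the Theorem includes the maximality of \Spl\ and \Gen.

\end{document}
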